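\documentclass{amsart}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{The Nehari problem for symbols with decreasing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nehari's theorem fails on the infinite-dimensional torus. For symbols of length $N$ with nonnegative coefficients, the loss can be as large as $\exp(c\log N/\log\log N)$. We prove that the loss is at most $(\log N)^{o(1)}$ when the coefficients decrease, and that the bound is inherited by every symbol with smaller coefficients. By Harper's solution of Helson's conjecture, some loss is unavoidable. It follows that $\sum_{n\leq N}|a_n|\leq \sqrt{N}(\log N)^{o(1)}\|f\|_1$ for every Dirichlet polynomial $f=\sum a_n n^{-s}$. In particular, no choice of weights $|a_n|\geq1$ makes the first moment of a sum of a Steinhaus random multiplicative function smaller than $\sqrt N$ by a power of $\log N$.
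\end{abstract}

\maketitle

\section{Introduction}
Let $\T^\infty$ be the product of countably many circles, with its Haar probability measure and with one coordinate $z_p$ for each prime $p$. If $n=\prod_p p^{\nu_p}$, we write $z(n)=\prod_p z_p^{\nu_p}$. The Hardy space $H^q(\T^\infty)$ consists of those $f$ in $L^q(\T^\infty)$ whose Fourier series has the form $\sum_{n\geq1}\widehat f(n)z(n)$. Replacing $z(n)$ by $n^{-s}$ turns it into a space of Dirichlet series. We say that $f$ has \emph{length} $N$ if $\widehat f(n)=0$ for $n>N$.

Write $P$ and $\overline P$ for the orthogonal projections onto $H^2(\T^\infty)$ and onto its complex conjugate. A symbol $\varphi$ in $H^2(\T^\infty)$ generates the Hankel operator $\mathbf H_\varphi f=\overline P(\overline\varphi f)$, whose norm is that of the matrix $(\widehat\varphi(mn))_{m,n\geq1}$ on $\ell^2$. The \emph{Nehari problem} asks for a bounded function $\psi$ of least norm with $P\psi=\varphi$. By the Hahn--Banach Theorem, this least norm is
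\begin{equation}\label{eq:dual}
\|\varphi\|_\ast=\inf\{\|\psi\|_\infty: P\psi=\varphi\}=\sup\{|\langle f,\varphi\rangle| : \|f\|_{1}\leq1\},
\end{equation}
where $f$ runs through the analytic polynomials. We always have $\|\mathbf H_\varphi\|\leq\|\varphi\|_\ast$, and Nehari \cite{Nehari} proved that there is equality for symbols in one variable.

Helson asked what remains of this on $\T^\infty$. In \cite{Helson06} he proved the inequality
\begin{equation}\label{eq:helson}
\sum_{n=1}^\infty\frac{|\widehat f(n)|^2}{d(n)}\leq\|f\|_1^2
\end{equation}
for $f$ in $H^1(\T^\infty)$, where $d(n)$ is the number of divisors of $n$. It says that $\|\varphi\|_\ast$ is at most the Hilbert--Schmidt norm of $\mathbf H_\varphi$. Ortega-Cerd\`a and Seip \cite{OCS} showed that the operator norm does not suffice. Their examples have nonnegative coefficients and satisfy
\begin{equation}\label{eq:OCS}
\|\varphi\|_\ast\geq\exp\Big(\frac{c\log N}{\log\log N}\Big)\|\mathbf H_\varphi\|
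\end{equation}
in terms of the length $N$. Brevig \cite{Brevig} refined these examples by means of minimal norm Hankel operators, and related constructions work in Schatten classes \cite{BP,Bampouras}. All of them are built from products of many polynomials in separate variables.

The symbols suggested by Dirichlet series look quite different, since their coefficients vary regularly with $n$. Two of them have been studied in depth. The first comes from Helson's last paper \cite{Helson10} and is
\[\varphi_N=\frac1{\sqrt N}\sum_{n\leq N}z(n).\]
The Schur test gives $\|\mathbf H_{\varphi_N}\|\leq2$, while $\|\varphi_N\|_\ast\geq1/\|\varphi_N\|_1$. Helson conjectured that $\|\varphi_N\|_1\to0$, and Harper \cite{Harper} proved that $\|\varphi_N\|_1\asymp(\log\log N)^{-1/4}$. The second has coefficients $1/(\sqrt n\log n)$ and generates the multiplicative Hilbert matrix \cite{BPSSV}. Perfekt \cite{Perfekt} recently showed that its Nehari problem has a solution, and the corresponding Hardy inequality, with absolute values on the coefficients, was then obtained in \cite{Endpoint}.

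So Nehari's theorem fails even for decreasing coefficients, and the question is by how much. The best upper bound we know of in the literature comes from \eqref{eq:helson} and loses a factor $\sqrt{\log N}$. Our first main result is that no power of $\log N$ is lost.

\begin{theorem}\label{thm:nehari}
Suppose that $\omega$ in $H^2(\T^\infty)$ has nonnegative, nonincreasing coefficients and that $\mathbf H_\omega$ is bounded. Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $\varphi$ has length $N\geq2$ and $|\widehat\varphi(n)|\leq\widehat\omega(n)$ for every $n$, then
\[\|\varphi\|_\ast\leq C_\varepsilon(\log N)^\varepsilon\|\mathbf H_\omega\|.\]
\item[(b)] If $|\widehat\varphi(n)|\leq\widehat\omega(n)(\log 2n)^{-\varepsilon}$ for every $n$, then $\varphi=P\psi$ for some $\psi$ in $L^\infty(\T^\infty)$.
\end{enumerate}
\end{theorem}

Here and below, $C_\varepsilon$ depends only on $\varepsilon$. Part (a) is false for $\varepsilon=0$ by Harper's theorem. Without monotonicity it is false for every $\varepsilon$, by \eqref{eq:OCS}.

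We deduce Theorem~\ref{thm:nehari} from a multiplier theorem. For a nonnegative sequence $\beta=(\beta_j)_{j\geq0}$, let $\Gamma_\beta=(\beta_{i+j})_{i,j\geq0}$ be the classical Hankel matrix. On the circle, $\|\Gamma_\beta\|$ is the best constant in the inequality $\sum_j\beta_j|\widehat f(j)|\leq C\|f\|_{H^1(\T)}$. This family of inequalities contains those of Hardy and Paley, and C.~Fefferman found an explicit criterion for $\|\Gamma_\beta\|$ to be finite (see \cite{SS}). Our second main result carries the whole family over to $\T^\infty$.

\begin{theorem}\label{thm:mult}
If $\beta$ is nonnegative, $N\geq2$ and $\varepsilon>0$, then
\[\sum_{n\leq N}\frac{\beta_{\lfloor\log_2n\rfloor}}{\sqrt n}|\widehat f(n)|\leq C_\varepsilon(\log N)^\varepsilon\|\Gamma_\beta\|\,\|f\|_1\]
for every $f$ in $H^1(\T^\infty)$.
\end{theorem}

The factor $\|\Gamma_\beta\|$ is necessary, as we explain at the end of the paper. The case which corresponds to Helson's symbol reads as follows.

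\begin{corollary}\label{cor:littlewood}
If $N\geq2$ and $\varepsilon>0$, then
\[\sum_{n\leq N}|\widehat f(n)|\leq C_\varepsilon\sqrt N(\log N)^\varepsilon\|f\|_1\]
for every $f$ in $H^1(\T^\infty)$. In particular, if $|a_n|\geq1$ for all $n\leq N$, then
\begin{equation}\label{eq:littlewood}
\Big\|\sum_{n\leq N}a_nz(n)\Big\|_1\geq \frac{\sqrt N}{C_\varepsilon(\log N)^{\varepsilon}}.
\end{equation}
\end{corollary}

The estimate \eqref{eq:littlewood} settles, up to a factor $(\log N)^{o(1)}$, the multiplicative analogue of Littlewood's problem on the least $L^1$ norm of an exponential sum (see \cite{MPS}) for the frequencies $n\leq N$. Helson's inequality gives \eqref{eq:littlewood} with $\varepsilon=1/4$. For $a_n=1$, Bondarenko and Seip \cite{BS} reached the exponent $0.05616$ by coefficient estimates, and much stronger bounds were obtained in \cite{HNR,Harper}. The latter arguments rest on the Euler product, which is not available for general coefficients.

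We do not determine the exact size of the loss in Theorem~\ref{thm:nehari} (a), which lies between a multiple of $(\log\log N)^{1/4}$ and $(\log N)^{o(1)}$. Nor do we recover the results of \cite{Perfekt,Endpoint}, which show that there is no loss at all for the Hilbert matrix.

The proof rests on the following idea. Helson's inequality is a form of hypercontractivity, and its infinitesimal version is the logarithmic Sobolev inequality. The extremals of the latter are exponentials, whose gradients have a fixed direction. The boundedness of $\Gamma_\beta$ forces the gradient of our symbols in the variables near the prime $p$ to be spread over at least about $\log p$ directions. We show that this gives an additive gain of about $\log\log p$, and these gains remove the factor $\sqrt{\log N}$.

Three sections follow. Section~\ref{sec:gain} contains the improved logarithmic Sobolev inequality and involves no arithmetic. In Section~\ref{sec:gauss} we use it to prove a version of Theorem~\ref{thm:mult} for homogeneous polynomials in Gaussian variables. In Section~\ref{sec:torus} we return to $\T^\infty$ and prove the three results above.

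\section{A gain in th<span></span>e logarithmic Sobolev inequality}\label{sec:gain}
Let $\gamma$ be the standard Gaussian measure on a Euclidean space. None of our constants will depend on the dimension. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$ for the operator norm of a matrix.

A pair $(X,X')$ is \emph{$s$-correlated} if $X'=sX+\sqrt{1-s^2}X''$, where $X$ and $X''$ are independent with law $\g<span></span>amma$. The Mehler operator is defined by $T_sF(X)=\E[F(X')\mid X]$. It satisfies $T_{e^{-r}}=e^{-r\cN}$, where $\cN=-\Delta+x\cdot\nabla$, and
\[\int F_1\,\cN F_2\,d\gamma=\int\nabla F_1\cdot\nabla F_2\,d\gamma.\]
Nelson's theorem \cite{Nelson} states that $\|T_sF\|_q\leq\|F\|_p$ if $1<p\leq q$ and $s^2\leq(p-1)/(q-1)$.

We call a probability measure $d\mu=F\,d\gamma$ \emph{tame} if $F$ is smooth and bounded away from zero, and if $F$ and each of its derivatives grow at most polynomially. Its Fisher information is $I(\mu)=\int|\nabla\log F|^2\,d\mu$. Gross's inequality \cite{Gross} states that
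\begin{equation}\label{eq:gross}
\int\log F\,d\mu\leq\frac{I(\mu)}2.
\end{equation}

If $M\geq0$ has mean one and $\mu$ is concentrated where $M\geq e^y$, then \eqref{eq:gross} essentially gives $y\leq I(\mu)/2$. The next result adds a term $t$ to the left-hand side. Assumption (i) says that a partial gradient of $M$ is spread over $e^t$ directions, and assumption (ii) says that the corresponding variables help to make $M$ large.

\begin{theorem}\label{thm:gain}
Fix $0<\varepsilon,\theta,s_0<1$ and set $q=2000/\varepsilon^2$. The following holds when $k$ is sufficiently large in terms of $\varepsilon$, $\theta$ and $s_0$. Let $M(x,w)\geq1$ be a polynomial in two groups of real variables, and set
\[M_0(x)=\int M(x,w)\,d\gamma(w)\qquad\text{and}\qquad R=\frac{(\nabla_wM)(\nabla_wM)^{\mathsf T}}M.\]
Let $\mu$ be a tame measure in the variables $(x,w)$, and let $t$ and $y$ be real numbers such that
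\begin{enumerate}
\item[(i)] $\big(\int\|T_sR\|^q\,d\gamma\big)^{1/q}\leq e^{-t}$ for $0<s\leq s_0$,
\item[(ii)] $\mu\big(M\geq e^{\theta k}\max(M_0,e^y)\big)\geq1-1/q$,
\item[(iii)] $I(\mu)\leq12k$.
\end{enumerate}
Then $y+t\leq I(\mu)/2+\varepsilon k$.
\end{theorem}

The main step is a bound for the lowest eigenvalue of a Schr\"odinger operator. It is a familiar consequence of hypercontractivity that a set of Gaussian measure $e^{-a}$ has Dirichlet eigenvalue at least $a/2$. We need this conclusion for a much larger set, which carries a vector field that points in any given direction only on a part of measure $e^{-a}$.

\begin{lemma}\label{lem:ground}
Fix $0<\varepsilon,c,s_0<1$. There is a finite set $S\subseteq(0,s_0]$, depending only on these numbers, such that the following holds when $k$ is sufficiently large in terms of them. Let $G$ be a Borel set. Let $\Theta$ be a smooth map and $V$ a Borel map into the same Euclidean space, such that $|\Theta|=1$, $|V|\leq1$, $V=0$ outside $G$, and $V\cdot\Theta\geq c$ on $G$. Suppose that
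\begin{equation}\label{eq:spreadV}
\E\big[(V(X)\cdot V(X'))^2\mid X\big]\leq e^{-a}
\end{equation}
whenever $(X,X')$ is $s$-correlated with $s$ in $S$. Set $U=8k\mathbf 1_{G^c}+\sqrt k\,|\nabla\Theta|^2$ and
\[E=\inf\Big\{\int\big(|\nabla h|^2+Uh^2\big)\,d\gamma : \|h\|_2=1\Big\}.\]
If $E\leq4k$, then $a\leq2E+\varepsilon k$.
\end{lemma}

\begin{proof}
Choose first $r>0$ small, then $n_0\geq1$ with $e^{-2rn_0}\leq s_0$, and finally $n>n_0$ large, in such a way that
\begin{equation}\label{eq:choice}
\frac{nr+1}{(n-n_0)\tanh r}\leq1+\frac\varepsilon{16}.
\end{equation}
We take $S=\{e^{-2rj}:n_0\leq j\leq n\}$. In this proof, constants depend only on $\varepsilon$, $c$ and $s_0$.

Let $H=\cN+U$, defined through its quadratic form. Since $U$ is nonnegative and locally bounded, and $\cN$ has compact resolvent, $E$ is an eigenvalue of $H$ with a normalized eigenfunction $h\geq0$. By the Trotter product formula, the kernel of $e^{-rH}$ lies between $0$ and the kernel of $e^{-r\cN}$, and the same is true at any other time. Hence $h\leq e^Ee^{-\cN}h$, and Nelson's theorem gives
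\begin{equation}\label{eq:h4}
\|h\|_4\leq e^E.
\end{equation}
Let $\mathcal K=e^{-r(H-E)}$ act componentwise, and define tensor-valued functions by
\[\Xi_0=h\qquad\text{and}\qquad\Xi_{j+1}=\mathcal K(V\otimes\Xi_j).\]
We will estimate $\|\Xi_n\|_2$ from below and from above.

\emph{The lower bound.} Let $Q(\Xi)=\int\big(|\nabla\Xi|^2+(U-E)|\Xi|^2\big)\,d\gamma$ be the form of the nonnegative operator $H-E$. We claim that
\begin{equation}\label{eq:induct}
\|\Xi_j\|_2\geq e^{-C_j\sqrt k}\qquad\text{and}\qquad Q(\Xi_j)\leq C_j\sqrt k\,\|\Xi_j\|_2^2
\end{equation}
for $0\leq j\leq n$. This is clear for $j=0$. Assume it for some $j<n$, and set $\Xi=\Xi_j/\|\Xi_j\|_2$. For large $k$ we have $\int U|\Xi|^2\,d\gamma\leq E+Q(\Xi)\leq6k$, so that
\[\int_{G^c}|\Xi|^2\,d\gamma\leq\frac34\qquad\text{and}\qquad\int|\nabla\Theta|^2|\Xi|^2\,d\gamma\leq6\sqrt k.\]
The first estimate gives $\langle V\otimes\Xi,\Theta\otimes\Xi\rangle\geq c/4$. Since $\Theta$ is orthogonal to its partial derivatives, the second gives
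\[Q(\Theta\otimes\Xi)=Q(\Xi)+\int|\nabla\Theta|^2|\Xi|^2\,d\gamma\leq(C_j+6)\sqrt k.\]
Let $\pi$ be the spectral projection of $H-E$ for the interval $[0,\eta]$, where $\eta=64c^{-2}(C_j+6)\sqrt k$. Then $\|(1-\pi)(\Theta\otimes\Xi)\|_2\leq c/8$, and therefore $\|\pi(V\otimes\Xi)\|_2\geq c/8$. Consequently $\Xi'=\mathcal K(V\otimes\Xi)$ satisfies $\|\Xi'\|_2\geq ce^{-r\eta}/8$. Jensen's inequality for the spectral measure of $\Xi'/\|\Xi'\|_2$ yields
\[\exp\Big(\frac{2rQ(\Xi')}{\|\Xi'\|_2^2}\Big)\leq\frac{\|V\otimes\Xi\|_2^2}{\|\Xi'\|_2^2}\leq\frac{64e^{2r\eta}}{c^2}.\]
This proves \eqref{eq:induct} for $j+1$.

\emph{The upper bound.} Writing out the definition of $\Xi_n$, with $x_0'=x_0$, we get
\[\|\Xi_n\|_2^2=\int h(x_n)h(x_n')\prod_{j=1}^n\big(V(x_j)\cdot V(x_j')\big)\,\mathcal K(x_{j-1},dx_j)\,\mathcal K(x_{j-1}',dx_j')\,d\gamma(x_0).\]
If the inner products are omitted, the integral equals $\|\mathcal K^nh\|_2^2=1$. Set $\kappa=\|\Xi_n\|_2^2/2$ and
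\[A=\{(x,x'):|V(x)\cdot V(x')|\geq\kappa\}.\]
The paths for which some $(x_j,x_j')$ lies outside $A$ contribute at most $\kappa$. On the remaining paths we compare $\mathcal K$ with the Mehler kernel, and find that
\begin{equation}\label{eq:kappa}
\kappa\leq e^{2nrE}\,\E\Big[h(X_n)h(X_n')\prod_{j=n_0}^n\mathbf 1_A(X_j,X_j')\Big].
\end{equation}
Here $X_0=X_0'$ has law $\gamma$, and from this point $(X_j)$ and $(X_j')$ run as independent Markov chains with transition operator $T_{e^{-r}}$.

The pair $(X_j,X_j')$ is $e^{-2rj}$-correlated. For $n_0\leq j\leq n$, it follows from \eqref{eq:spreadV} that it belongs to $A$ with probability at most $\alpha=\kappa^{-2}e^{-a}$, conditionally on either of its two members. We claim that if $n_0\leq j<n$, and if $Y=\phi(X_j,X_j')$ and $Z=\chi(X_{j+1},X_{j+1}')$ with $\phi$ and $\chi$ supported on $A$, then
\begin{equation}\label{eq:step}
|\E[YZ]|\leq\alpha^{\tanh r}\|Y\|_2\|Z\|_2.
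\end{equation}
By reversibility, $X_{j+1}',X_j',X_j,X_{j+1}$ is a Markov chain in this order. Thus $Y$ and $Z$ are independent given $\mathcal G=\sigma(X_j',X_{j+1})$, and
\[|\E[YZ]|\leq\|\E[Y\mid\mathcal G]\|_2\,\|\E[Z\mid\mathcal G]\|_2.\]
If three standard Gaussian vectors form a Markov chain with successive correlations $\rho<1$ and $e^{-r}$, then given the first, the other two have correlation
\[e^{-r}\Big(\frac{1-\rho^2}{1-\rho^2e^{-2r}}\Big)^{1/2}\leq e^{-r}.\]
We use this for the triple $X_j',X_j,X_{j+1}$. Conditionally on $X_j'$, Nelson's theorem bounds the $L^2$ norm of $\E[Y\mid\mathcal G]$ by the $L^p$ norm of $Y$, where $p=1+e^{-2r}$. By H\"older's inequality, this is at most $\alpha^{1/p-1/2}$ times the conditional $L^2$ norm of $Y$. Since $1/p-1/2=(\tanh r)/2$, we obtain $\|\E[Y\mid\mathcal G]\|_2\leq\alpha^{(\tanh r)/2}\|Y\|_2$. The triple $X_{j+1},X_j',X_{j+1}'$ gives the same estimate for $Z$, and \eqref{eq:step} follows.

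The pairs $(X_j,X_j')$ form a Markov chain, and \eqref{eq:step} bounds the norm of its transition operator compressed to $A$. From \eqref{eq:kappa} and \eqref{eq:h4} we therefore get
\[\kappa\leq e^{2nrE}\alpha^{(n-n_0)\tanh r}e^{2E}.\]
By \eqref{eq:induct}, $\log(1/\kappa)\leq C\sqrt k$. Taking logarithms and using \eqref{eq:choice}, we conclude that $a\leq2E(1+\varepsilon/16)+C\sqrt k\leq2E+\varepsilon k$ for large $k$.
\end{proof}

We will build $\Theta$ from the F\"ollmer drift of $\mu$, and $V$ from the analogous drift of $M$. The drift was used by Lehec \cite{Lehec} to prove \eqref{eq:gross}. The fact that the Fisher information controls its derivative is also the starting point of the stability results of Eldan, Lehec and Shenfeld \cite{ELS}.

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
Write $d\mu=F\,d\gamma$. Under a probability measure $\mathbb P$, let $x$ have law $\gamma$ and let $(w_\tau)_{0\leq\tau\leq1}$ be an independent Brownian motion. We extend $\mu$ to this space by $d\mu=F(x,w_1)\,d\mathbb P$. For a function $\phi(x,w)$, put $\phi_\tau(x,w)=\E\,\phi(x,w+w_1-w_\tau)$. This agrees with the notation $M_0$. When evaluated at $(x,w_\tau)$, as we will always do, $\phi_\tau$ is a $\mathbb P$-martingale. Set
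\[u_\tau=\nabla_w\log F_\tau\qquad\text{and}\qquad v_\tau=\nabla_w\log(M_\tau+e^y).\]
By Girsanov's theorem, $dB_\tau=dw_\tau-u_\tau\,d\tau$ defines a Brownian motion under $\mu$. The full gradient $\nabla\log F_\tau=(\nabla F)_\tau/F_\tau$ is a $\mu$-martingale with differential $\nabla\nabla_w\log F_\tau\,dB_\tau$. Hence (iii) gives
\begin{equation}\label{eq:follmer}
\E_\mu\int_0^1|u_\tau|^2\,d\tau\leq12k\qquad\text{and}\qquad\E_\mu\int_0^1|\nabla u_\tau|^2\,d\tau\leq12k.
\end{equation}
By It\^o's formula,
\[\log\frac{M_1+e^y}{M_0+e^y}=\int_0^1v_\tau\cdot dB_\tau+\int_0^1\Big(u_\tau\cdot v_\tau-\frac{|v_\tau|^2}2\Big)\,d\tau.\]
On the event in (ii), the left-hand side is at least $\theta k-\log2$. Moreover, since $\exp(\frac12\int v\cdot dB-\frac18\int|v|^2)$ has $\mu$-mean at most one, we have $\int v\cdot dB\leq\frac14\int|v|^2+\theta k/4$ outside a set of $\mu$-measure at most $e^{-\theta k/8}$. Together with \eqref{eq:follmer} and Markov's inequality, this shows that
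\begin{equation}\label{eq:active}
\int_0^1u_\tau\cdot v_\tau\,d\tau>\frac14\int_0^1|v_\tau|^2\,d\tau+\frac{\theta k}2\qquad\text{and}\qquad\int_0^1|u_\tau|^2\,d\tau<12qk
\end{equation}
outside a set of $\mu$-measure at most $3/q$, provided $k$ is large.

We now return to finite dimensions. For a large integer $l$, set
\[\bu=l^{-1/2}(u_{j/l})_{0\leq j<l}\qquad\text{and}\qquad\bv=l^{-1/2}(v_{j/l})_{0\leq j<l}.\]
These are smooth functions of the standard Gaussian vector $X$ which consists of $x$ and the increments $\sqrt l\,(w_{(j+1)/l}-w_{j/l})$. In these coordinates, $|\nabla\bu|^2\leq l^{-1}\sum_j|\nabla u_{j/l}|^2$. The integrands in \eqref{eq:active} and the function $\E_\mu|\nabla u_\tau|^2$ are continuous in $\tau$. We may therefore choose $l$ such that $\E_\mu|\nabla\bu|^2\leq13k$ and such that
\begin{equation}\label{eq:G1}
\bu\cdot\bv>\frac{|\bv|^2}4+\frac{\theta k}2\qquad\text{and}\qquad|\bu|^2<12qk
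\end{equation}
outside a set of $\mu$-measure at most $4/q$. Note that \eqref{eq:G1} implies that $\bu\cdot\bv\geq|\bv|\sqrt{\theta k/2}$, and that $|\bv|\geq1$ if $k$ is large.

Let $S$ be the set from Lemma~\ref{lem:ground} for the parameters $\varepsilon/2$, $c=\sqrt{\theta/(24q+2)}$ and $s_0$. Consider the condition
\begin{equation}\label{eq:G2}
\|(T_sR)_{j/l}\|\leq e^{-t+\varepsilon k/4}\qquad\text{for all $s$ in $S$ and $0\leq j<l$.}
\end{equation}
By (i) and Doob's maximal inequality, the set $D$ where it fails has $\mathbb P(D)\leq|S|e^{-q\varepsilon k/4}$. The entropy inequality $\mu(D)\log(1/\mathbb P(D))\leq\int\log F\,d\mu+\log2$, combined with \eqref{eq:gross} and (iii), gives $\mu(D)\leq25/(q\varepsilon)$ for large $k$. Let $G$ be the set where both \eqref{eq:G1} and \eqref{eq:G2} hold, so that $\mu(G^c)\leq30/(q\varepsilon)=3\varepsilon/200$. Define
\[\Theta=\frac{(\bu,\sqrt k)}{\sqrt{|\bu|^2+k}}\qquad\text{and}\qquad V=\mathbf 1_G\frac{(\bv,0)}{|\bv|}.\]
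Then $V\cdot\Theta\geq c$ on $G$, and $\E_\mu|\nabla\Theta|^2\leq k^{-1}\E_\mu|\nabla\bu|^2\leq13$.

Let us verify \eqref{eq:spreadV}. For every vector $\xi$, the Cauchy--Schwarz inequality gives $(\xi\cdot\nabla_wM_\tau)^2\leq M_\tau\,\xi\cdot R_\tau\xi$, and hence $(\xi\cdot v_\tau)^2\leq e^{-y}\,\xi\cdot R_\tau\xi$. Let $X$ be in $G$ and write $V(X)=((\xi_j)_{0\leq j<l},0)$. Since $|\bv|\geq1$ on $G$,
\[(V(X)\cdot V(X'))^2\leq\sum_{j=0}^{l-1}\big(\xi_j\cdot v_{j/l}(X')\big)^2\leq e^{-y}\sum_{j=0}^{l-1}\xi_j\cdot R_{j/l}(X')\xi_j.\]
The Mehler operator in $X$ commutes with integration over any set of coordinates, and it acts as $T_s$ on functions of $(x,w_1)$. Thus $\E[R_{j/l}(X')\mid X]=(T_sR)_{j/l}(X)$, and \eqref{eq:G2} gives \eqref{eq:spreadV} with $a=y+t-\varepsilon k/4$.

Finally, the test function $\sqrt{F(x,w_1)}$ shows that
\[E\leq\frac{I(\mu)}4+8k\mu(G^c)+13\sqrt k\leq\frac{I(\mu)}4+\frac{\varepsilon k}8\leq4k\]
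for large $k$. By Lemma~\ref{lem:ground}, we get $y+t-\varepsilon k/4\leq I(\mu)/2+\varepsilon k/4+\varepsilon k/2$.
\end{proof}

\section{Homogeneous polynomials in Gaussian variables}\label{sec:gauss}
In this section, $z_p=(x_p+ix_p')/\sqrt2$, where $x_p$ and $x_p'$ are independent standard Gaussian variables and $p$ runs through the odd primes up to $N$. All indices $n$ and $\ell$ are square-free products of such primes. The monomials $z(n)$ are then orthonormal.

Assume that $\|\Gamma_\beta\|\leq1$, so that in particular $\sum_j\beta_j^2\leq1$, and set
\[\varrho(n)=\frac{\beta_{\lfloor\log_2n\rfloor}}{\sqrt n}\qquad\text{and}\qquad k=\log\log N.\]
Fix an integer $J\geq2$. Throughout the section, $N$ is large in terms of $J$, and $C$ denotes constants which depend only on $J$. We divide the primes into the blocks
\[\mathcal P_i=\Big\{p:\frac{(i-1)k}J<\log\log p\leq\frac{ik}J\Big\},\qquad1\leq i\leq J.\]
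By Mertens' theorem, $\sum_{p\in\mathcal P_i}1/p=k/J+O(1)$. A polynomial has \emph{type} $(m_1,\ldots,m_J)$ if, for every $i$, it is $m_i$-homogeneous in the variables from $\mathcal P_i$.

\begin{theorem}\label{thm:gauss}
If $f=\sum_na_nz(n)$ has type $(m_1,\ldots,m_J)$ and $m_1+\cdots+m_J\leq6k$, then
\[\sum_{n\leq N}\varrho(n)|a_n|\leq e^{7k/J}\int|f|\,d\gamma.\]
\end{theorem}

We begin by constructing a test function. Set $\lambda_i=\max(1,m_iJ/k)$, so that $1\leq\lambda_i\leq6J$. Let $\lambda(n)$ be the multiplicative function with $\lambda(p)=\lambda_i$ on $\mathcal P_i$, and put
\[\Pi=\exp\Big(\frac kJ\sum_{i=1}^J(\lambda_i-1)\Big)\qquad\text{and}\qquad\Sigma=\frac kJ\sum_{i=1}^J(\lambda_i\log\lambda_i-\lambda_i+1).\]
If $z(n)$ has the given type, then $\lambda(n)/\Pi=e^\Sigma$. Since $\lambda(n)=\sum_{\ell\mid n}\prod_{p\mid\ell}(\lambda(p)-1)$, we have
\begin{equation}\label{eq:count}
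\sum_{n\leq x}\lambda(n)\leq x\prod_p\Big(1+\frac{\lambda(p)-1}p\Big)\leq Cx\Pi
\end{equation}
for all $x\geq1$. Let $g=\sum_nc_nz(n)$, where $c_n=e^{\Sigma/2}\varrho(n)a_n/|a_n|$ if $n\leq N$ and $a_n\neq0$, and $c_n=0$ otherwise. Then
\begin{equation}\label{eq:pairing}
|c_n|^2\leq\frac{\lambda(n)\varrho(n)^2}\Pi\qquad\text{and}\qquad\sum_{n\leq N}\varrho(n)|a_n|\leq e^{-\Sigma/2}\int|f||g|\,d\gamma.
\end{equation}
Summing over dyadic intervals and using \eqref{eq:count}, we see that $\|g\|_2\leq C$.

For $\bs=(s_1,\ldots,s_J)$ in $[0,1]^J$, let $T_\bs$ be the operator which acts as $T_{s_i}$ in the variables from $\mathcal P_i$, and set
\[M_\bs=1+T_\bs|g|^2.\]
The next lemma verifies assumption (i) of Theorem~\ref{thm:gain} for all these polynomials.

\begin{lemma}\label{lem:spread}
Set $q=2000J^2$. There is $0<s_0<1$, depending only on $J$, with the following property. Let $\bs$ be in $[0,1]^J$, let $w$ denote the real variables from $\mathcal P_i$, and let $R=(\nabla_wM_\bs)(\nabla_wM_\bs)^{\mathsf T}/M_\bs$. If $0<s\leq s_0$, then
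\[\Big(\int\|T_sR\|^q\,d\gamma\Big)^{1/q}\leq e^{-(i-2)k/J}.\]
\end{lemma}

\begin{proof}
For a real unit vector $\xi$, we have $\xi\cdot\nabla_wg=\sum_{p\in\mathcal P_i}\zeta_p\,\partial g/\partial z_p$ for a complex vector $\zeta$ with $|\zeta|\leq1$. Since $\nabla_wT_\bs=s_iT_\bs\nabla_w$, the Cauchy--Schwarz inequality gives $\xi\cdot R\xi\leq4T_\bs|\xi\cdot\nabla_wg|^2$. Hence
\[\xi\cdot(T_sR)\xi\leq4T_{s\bs}|\xi\cdot\nabla_wg|^2.\]
Let $r$ be the multiplicative function with $r(p)=ss_j\leq s_0$ on $\mathcal P_j$. To compute the right-hand side, we replace each $z_p$ by $r(p)z_p+\sqrt{1-r(p)^2}\,z_p'$ and use Parseval's identity in the independent variables $z'$. This shows that
\begin{equation}\label{eq:RA}
\|T_sR(z)\|\leq4\|A(z)\|^2,\qquad\text{where}\qquad A(z)=\sum_\ell r(\ell)z(\ell)A_\ell.
\end{equation}
Here $A_\ell$ has rows indexed by $p$ in $\mathcal P_i$, columns indexed by $n$, and entries
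\[A_\ell(p,n)=c_{p\ell n}\prod_{p'\mid n}\sqrt{1-r(p')^2},\]
which are zero unless $p\ell n$ is square-free.

If $2^a\leq p<2^{a+1}$ and $2^b\leq n<2^{b+1}$, then \eqref{eq:pairing} gives
\[|A_\ell(p,n)|\leq\Big(\frac{\lambda(\ell)}\ell\Big)^{1/2}\Big(\frac{\lambda_i}p\Big)^{1/2}\Big(\frac{\lambda(n)}{\Pi n}\Big)^{1/2}\widetilde\beta_{a+b},\]
where $\widetilde\beta$ is the sum of three left shifts of $\beta$, the first by $\lfloor\log_2\ell\rfloor$ steps. In particular, $\|\Gamma_{\widetilde\beta}\|\leq3$. By \eqref{eq:count}, the sum of $\lambda(n)/(\Pi n)$ over a dyadic interval is at most $C$. By Chebyshev's estimate, the sum of $1/p$ over those primes from $\mathcal P_i$ which lie in a dyadic interval is at most $Ce^{-t}$, where $t=(i-1)k/J$. The Cauchy--Schwarz inequality on each dyadic interval now yields the first of the estimates
\[\|A_\ell\|^2\leq Ce^{-t}\frac{\lambda(\ell)}\ell\qquad\text{and}\qquad\|A_\ell\|_{S_2}^2\leq Ck\frac{\lambda(\ell)}\ell.\]
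The second follows from $\sum_b\widetilde\beta_{a+b}^2\leq9$. Since $t\leq k$, the Schatten norm of order $2q$ satisfies
\begin{equation}\label{eq:schatten}
\|A_\ell\|_{S_{2q}}^2\leq\|A_\ell\|^{2-2/q}\|A_\ell\|_{S_2}^{2/q}\leq Cke^{-t+k/q}\frac{\lambda(\ell)}\ell.
\end{equation}

We now use the inequality of Ball, Carlen and Lieb \cite{BCL}, which states that
\[\Big(\frac{\|B+B'\|_{S_{2q}}^{2q}+\|B-B'\|_{S_{2q}}^{2q}}2\Big)^{1/q}\leq\|B\|_{S_{2q}}^2+(2q-1)\|B'\|_{S_{2q}}^2\]
for all matrices $B$ and $B'$. Write $[\,\cdot\,]$ for the norm of $L^{2q}(\gamma;S_{2q})$. If the matrix-valued functions $B$ and $B'$ do not depend on $z_p$, then the symmetry of $z_p$ and Minkowski's inequality give $[B+z_pB']^2\leq[B]^2+K[B']^2$, where $K=(2q-1)\|z_p\|_{2q}^2$. Applying this to one variable at a time and inserting \eqref{eq:schatten}, we obtain
\[[A]^2\leq Cke^{-t+k/q}\prod_{p\leq N}\Big(1+\frac{6JKs_0^2}p\Big).\]
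Choose $s_0$ such that $6JKs_0^2\leq1/q$. The product is then at most $Ce^{k/q}$, so $4[A]^2\leq e^{-t+k/J}$ for large $N$. In view of \eqref{eq:RA}, we are done.
\end{proof}

In the following proof we raise the exponent $b$ in $\int|f||g|^{2b}\,d\gamma$ from $0$ to $1/2$ in small steps. At each step we maximize over all the smoothed versions $M_\bs$ of $|g|^2$, with a small penalty for the number of blocks in use. Assumptions (ii) and (iii) of Theorem~\ref{thm:gain} will both follow from maximality. The way in which the degree of $f$ controls the Fisher information goes back to Carlen \cite{Carlen}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We may assume that $\int|f|\,d\gamma=1$. Set $W=\sqrt{1+|f|^2}$, $\theta=1/J^2$ and $\delta=1/(2J)$. Let $\sigma(\bs)$ be the largest $i$ with $s_i>0$, and let $\sigma(0)=0$. For $0\leq b\leq1/2$, define
\[\Phi(b)=\max_{\bs\in[0,1]^J}\Big(\log\int WM_\bs^b\,d\gamma-\theta k\sigma(\bs)\Big).\]
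The maximum exists because $\sigma$ is lower semicontinuous. Plainly
\begin{equation}\label{eq:ends}
\Phi(0)\leq\log2\qquad\text{and}\qquad\log\int|f||g|\,d\gamma\leq\Phi(1/2)+\frac kJ.
\end{equation}
Fix $b$ with $\delta\leq b\leq1/2$, and set $Y=(\Phi(b)-\Phi(b-\delta))/\delta$. We claim that
\begin{equation}\label{eq:slope}
Y\leq\Psi(b)+\frac{5k}J,\qquad\text{where}\qquad\Psi(b)=\frac kJ\sum_{i=1}^J\Big(\frac{\lambda_i}{2(1-b)}-1\Big)_+.
\end{equation}

Let $\bs$ attain the maximum in $\Phi(b)$, and write $M=M_\bs$ and $\sigma=\sigma(\bs)$. Let $d\mu=F\,d\gamma$ be the probability measure with $F$ proportional to $WM^b$. It is tame. Using $\bs$ as a competitor for $\Phi(b-\delta)$, we find that
\begin{equation}\label{eq:large}
\int M^{-\delta}\,d\mu\leq e^{-\delta Y}.
\end{equation}
If $\sigma=0$, then $M=1+\|g\|_2^2\leq C$, and \eqref{eq:slope} follows from \eqref{eq:large}.

Suppose that $\sigma\geq1$. Let $x$ denote the real variables from the blocks before $\mathcal P_\sigma$, and $w$ those from $\mathcal P_\sigma$. Then $M$ depends only on $(x,w)$. Its mean $M_0$ with respect to $w$ is obtained by replacing $s_\sigma$ with $0$, which lowers $\sigma$ by at least one. By maximality,
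\begin{equation}\label{eq:last}
\int(M_0/M)^b\,d\mu\leq e^{-\theta k}.
\end{equation}
Put $y=Y-2\theta k$. Markov's inequality applied to \eqref{eq:large} and \eqref{eq:last} gives
\begin{equation}\label{eq:ii}
\mu\big(M<e^{\theta k}\max(M_0,e^y)\big)\leq e^{-\delta\theta k}+e^{-\theta k/2}.
\end{equation}

Next we estimate $I=\int|\nabla\log F|^2\,d\mu$. From now on, $\nabla$ and $\cN$ act only in the variables $(x,w)$. For $0<s\leq1$ we have $M_{s\bs}=T_sM$ and $\sigma(s\bs)=\sigma$, so $\int W(T_sM)^b\,d\gamma$ is maximal at $s=1$. Differentiating at $s=1$ and integrating by parts, we get
\[0\leq\int\frac{\cN M}M\,d\mu=\int\nabla\log M\cdot\nabla\log F\,d\mu-\int|\nabla\log M|^2\,d\mu.\]
By the Cauchy--Schwarz inequality, it follows first that $\int|\nabla\log M|^2\,d\mu\leq I$, and then that $\int\nabla\log M\cdot\nabla\log F\,d\mu\leq I$. Put $m=m_1+\cdots+m_\sigma$. The function $\log W$ is plurisubharmonic, and its radial derivative in $(x,w)$ is $m|f|^2/(1+|f|^2)$ by homogeneity. Hence $\cN\log W\leq m$, and
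\[I=\int(\nabla\log W+b\nabla\log M)\cdot\nabla\log F\,d\mu\leq\int\cN\log W\,d\mu+bI\leq m+bI.\]
We conclude that $I\leq m/(1-b)\leq12k$.

The marginal of $\mu$ in the variables $(x,w)$ is tame, and its Fisher information is at most $I$ by the Cauchy--Schwarz inequality. By Lemma~\ref{lem:spread} and \eqref{eq:ii}, we may apply Theorem~\ref{thm:gain} to it with $\varepsilon=1/J$ and $t=(\sigma-2)k/J$. This yields
\[Y\leq\frac m{2(1-b)}-\frac{\sigma k}J+\frac{3k}J+2\theta k,\]
which implies \eqref{eq:slope} because $m_i\leq\lambda_ik/J$.

It remains to sum \eqref{eq:slope} over $b=\delta,2\delta,\ldots,1/2$. The function $\Psi$ is nondecreasing, $\Psi(1/2)\leq6k$, and
\[\int_0^{1/2}\Psi(b)\,db=\frac k{2J}\sum_{i=1}^J\int_1^2\Big(\frac{\lambda_i}v-1\Big)_+dv\leq\frac k{2J}\sum_{i=1}^J\int_1^{\lambda_i}\Big(\frac{\lambda_i}v-1\Big)\,dv=\frac\Sigma2.\]
Using \eqref{eq:ends}, we arrive at
\[\log\int|f||g|\,d\gamma\leq\log2+\frac\Sigma2+6k\delta+\frac{5k}{2J}+\frac kJ\leq\frac\Sigma2+\frac{7k}J\]
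for large $N$. The theorem now follows from \eqref{eq:pairing}.
\end{proof}

\section{From Gaussian space to the torus}\label{sec:torus}
The variables $z_p$ are again on $\T^\infty$. We will use Helson's inequality to discard some harmless terms, and then replace the variables by Gaussian ones. The replacement is Lindeberg's method, in the form used for polynomials with low influences by Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. Sorting the integers by their number of prime factors is also the starting point of \cite{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
We keep the notation $\varrho$, $k$ and $\mathcal P_i$ from the previous section, and set $L=\log N=e^k$. Fix $J\geq2$ with $8/J\leq\varepsilon$, and let $C$ denote constants which depend only on $J$. We may assume that $\|\Gamma_\beta\|\leq1$. Since $|\widehat f(n)|\leq\|f\|_1$, we may also assume that $N$ is large. Setting variables equal to zero is a contraction on $H^1(\T^\infty)$, and so is taking the homogeneous part of a given degree in a group of variables. In particular, we can suppose that $f$ involves only primes $p\leq N$.

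\emph{Step 1: Small primes.} It suffices to prove that
\begin{equation}\label{eq:rough}
\sum_{n\leq N}\varrho(n)|\widehat f(n)|\leq C(6k+1)^JL^{7/J}\|f\|_1
\end{equation}
for every $\beta$ with $\|\Gamma_\beta\|\leq1$ and every $f$ which involves only primes in $(L^{40},N]$. Indeed, a general $f$ can be written as $\sum_\ell z(\ell)f_\ell$, where $\ell$ has no prime factor above $L^{40}$ and each $f_\ell$ is of this kind. We apply \eqref{eq:helson} and the Cauchy--Schwarz inequality in the variables with $p\leq L^{40}$, and integrate over the others. This gives
\[\sum_\ell\frac{\|f_\ell\|_1}{\sqrt\ell}\leq\prod_{p\leq L^{40}}\Big(1-\frac1p\Big)^{-1}\|f\|_1\leq Ck\|f\|_1.\]
Moreover, $\sqrt{\ell n}\,\varrho(\ell n)\leq\widetilde\beta_{\lfloor\log_2n\rfloor}$, where $\widetilde\beta$ is the sum of two left shifts of $\beta$, so that $\|\Gamma_{\widetilde\beta}\|\leq2$. Applying \eqref{eq:rough} to each $f_\ell$, we obtain the theorem with the constant $Ck(6k+1)^JL^{7/J}\leq CL^\varepsilon$.

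\emph{Step 2: Homogeneous parts.} From now on, all integers have their prime factors in $(L^{40},N]$, and $\|f\|_1\leq1$. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. Since $d(n)\leq2^{\Omega(n)}$ and $\beta_j\leq1$, it follows from \eqref{eq:helson} that
\begin{equation}\label{eq:discard}
\Big(\sum_{n\in D}\varrho(n)|\widehat f(n)|\Big)^2\leq\sum_{n\in D}\frac{2^{\Omega(n)}}n
\end{equation}
for every set $D$. By Mertens' theorem, $\sum_n2^{\Omega(n)}/n\leq CL^2$ and $\sum_n4^{\Omega(n)}/n\leq CL^4$. For the integers with $\Omega(n)>6k$, the right-hand side of \eqref{eq:discard} is therefore at most $C2^{-6k}L^4\leq C$. For those which are not square-free, it is at most $CL^2\sum_{p>L^{40}}p^{-2}\leq C$.

There are at most $(6k+1)^J$ types with $m_1+\cdots+m_J\leq6k$. To prove \eqref{eq:rough}, it is thus enough to show that
\begin{equation}\label{eq:goal}
\sum_{\substack{n\leq N\\ n\text{ square-free}}}\varrho(n)|\widehat f(n)|\leq CL^{7/J}
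\end{equation}
when $f$ is a polynomial of one such type and $\|f\|_1\leq1$.

\emph{Step 3: Influential variables.} Let $\iota_p=\sum_{p\mid n}|\widehat f(n)|^2$. By \eqref{eq:helson},
\[\sum_p\iota_p\leq6k\|f\|_2^2\leq6k\,2^{6k}\leq L^5.\]
Hence at most $L^{30}$ primes satisfy $\iota_p>L^{-25}$. For the integers divisible by one of them, the right-hand side of \eqref{eq:discard} is at most $CL^{30}L^{-40}L^2\leq C$. We set these variables equal to zero, and may then assume that $\iota_p\leq L^{-25}$ for every $p$.

\emph{Step 4: Replacement.} Let $Z_{p,\nu}$, for $\nu\geq1$, be independent standard complex Gaussian variables. For one prime $p$ at a time, we replace the powers $z_p,z_p^2,\ldots$ in $f$ by $Z_{p,1},Z_{p,2},\ldots$. Immediately before and after this replacement, our function has the form
\[f_0+\Delta,\qquad\text{where}\qquad\Delta=\sum_{\nu\geq1}X_\nu f_\nu.\]
Here $X_\nu$ is $z_p^\nu$ or $Z_{p,\nu}$, respectively, and the functions $f_\nu$ depend only on the other variables. Given those variables, we have $\E\Delta=\E\Delta^2=0$ and $\E|\Delta|^2=\sum_{\nu\geq1}|f_\nu|^2$ in both cases. The function $\phi(\zeta)=\sqrt{1+|\zeta|^2}$ has bounded third derivatives on $\mathbb C$. By Taylor's theorem, the replacement changes the expectation of $\phi(f_0+\Delta)$ by at most $C\max\|\Delta\|_4^3$, the maximum being taken over the two cases.

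For both choices of $X_\nu$ and all scalars $b_\nu$,
\[\Big\|b_0+\sum_{\nu\geq1}b_\nu X_\nu\Big\|_4^2\leq\sum_{\nu\geq0}2^\nu|b_\nu|^2.\]
In the Gaussian case this is a direct computation. On the circle it holds with $\nu+1$ in place of $2^\nu$, by the Cauchy--Schwarz inequality applied to each coefficient of the square. Minkowski's inequality extends the estimate to several variables, with the weight $2^{\Omega(n)}\leq L^5$. Thus $\|\Delta\|_4^2\leq L^5\iota_p$, and the sum of all the changes is at most
\[CL^{15/2}\sum_p\iota_p^{3/2}\leq CL^{15/2}L^{-25/2}L^5=C.\]
Since $|\zeta|\leq\phi(\zeta)\leq1+|\zeta|$, the final Gaussian polynomial has $L^1$ norm at most $C$. We integrate out the variables $Z_{p,\nu}$ with $\nu\geq2$. This does not increase the norm, and it leaves exactly the square-free terms. Theorem~\ref{thm:gauss} now gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nehari}]
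Set $\beta_j=2^{j/2}\widehat\omega(2^j)$. Let $e_j$ be the normalized indicator function in $\ell^2$ of the integers in $(2^{j-1},2^j]$, of which there are at least $2^{j-1}$. Since $\widehat\omega$ is nonincreasing,
\[\sum_{m,n}\widehat\omega(mn)e_i(m)e_j(n)\geq2^{(i+j)/2-1}\widehat\omega(2^{i+j})=\frac{\beta_{i+j}}2.\]
The vectors $e_j$ are orthonormal, so $\|\Gamma_\beta\|\leq2\|\mathbf H_\omega\|$. We also have $\widehat\omega(n)\leq\sqrt2\,\beta_{\lfloor\log_2n\rfloor}/\sqrt n$. Hence (a) follows from Theorem~\ref{thm:mult} and \eqref{eq:dual}.

For (b), let $\varphi_j$ be the part of $\varphi$ with $2^{2^{j-1}}<n\leq2^{2^j}$, where $j\geq1$. By (a) with $\varepsilon/2$ in place of $\varepsilon$, we have $\|\varphi_j\|_\ast\leq C_\varepsilon2^{-j\varepsilon/2}\|\mathbf H_\omega\|$. The solutions of the corresponding Nehari problems can therefore be summed in $L^\infty(\T^\infty)$. Adding the first two terms of $\varphi$ gives $\psi$.
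\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:littlewood}]
Take $\beta_j=2^{(j+1)/2}/\sqrt N$ if $2^j\leq N$, and $\beta_j=0$ otherwise. Then $\|\Gamma_\beta\|\leq\sum_j\beta_j\leq5$, and $\varrho(n)\geq1/\sqrt N$ for $n\leq N$. Apply Theorem~\ref{thm:mult}.
\end{proof}

\begin{remark}
Suppose that $\beta_j=0$ when $2^{j+1}>N$. Given a nonnegative unit vector $(x_j)$ in $\ell^2$, let $h$ have the coefficient $2^{-j/2}x_j$ at each integer in $[2^j,2^{j+1/2})$, and no other coefficients. Then $f=h^2$ has $\|f\|_1\leq1$, and the left-hand side in Theorem~\ref{thm:mult} is at least $c\sum_{i,j}\beta_{i+j}x_ix_j$ for an absolute constant $c>0$. The best constant in that inequality thus lies between $c\|\Gamma_\beta\|$ and $C_\varepsilon(\log N)^\varepsilon\|\Gamma_\beta\|$ for every such $\beta$.
\end{remark}

\end{document}
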